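# A short proof of the contrast-uniform convergence rate and Lipschitz estimate in periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Jing proved an $O(\varepsilon^{1/2})$ convergence rate in $H^1$ and a global Lipschitz estimate for elliptic systems with periodic inclusions, both uniform in the contrast $\delta\in(0,\infty)$. We give short proofs of both theorems. The rate follows from one energy identity, the same for soft and stiff inclusions. The Lipschitz estimate is reduced to classical Schauder theory by duality and absorption. We use no layer potentials, nontangential maximal functions, high-contrast Caccioppoli inequalities or excess-decay iteration.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, $m\ge1$ and $Y=(-\frac12,\frac12)^d$. Unknowns take values in $\mathbb R^m$. Let $A$ be a measurable, $\mathbb Z^d$-periodic field of symmetric linear maps on $\mathbb R^{m\times d}$ with
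$$\mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2 .$$
Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $\omega\Subset Y$ be a Lipschitz domain with $Y\setminus\overline\omega$ connected. Fix $\kappa>0$. For $\varepsilon\in(0,1)$ and $\delta\in(0,\infty)$, put $\omega_n=\varepsilon(n+\omega)$ and
$$\mathcal I=\{n\in\mathbb Z^d:\ \omega_n\subset\Omega,\ \operatorname{dist}(\omega_n,\partial\Omega)>\kappa\varepsilon\},\qquad D=\bigcup_{n\in\mathcal I}\omega_n .$$
For periodic $\theta$, write $\theta^\varepsilon(x)=\theta(x/\varepsilon)$. The high-contrast coefficient is
$$a=\Lambda A^\varepsilon,\qquad \Lambda=\delta\mathbf 1_D+\mathbf 1_{\Omega\setminus D}.$$

Let $b$ be the periodic field equal to $\delta A$ on $\omega$ and to $A$ on $Y\setminus\omega$. The corrector $\chi$ is periodic and has mean zero, and for each $\xi\in\mathbb R^{m\times d}$ the function $\ell_\xi(y)=\xi y+\chi(y)\xi$ solves $\operatorname{div}(b\nabla\ell_\xi)=0$. Set
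$$P(y)\xi=\nabla\ell_\xi(y),\qquad \widehat A=\int_Y bP,\qquad \widehat L=-\operatorname{div}(\widehat A\nabla).$$

Let $O_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}$. Let $0\le\eta\le1$ be a smooth cutoff with $\eta=0$ on $O_{3\varepsilon}$, $\eta=1$ on $\Omega\setminus O_{4\varepsilon}$ and $|\nabla\eta|\le C/\varepsilon$. Let $S_\varepsilon$ be convolution at scale $\varepsilon$ with a fixed mollifier supported in $B_{1/2}(0)$. The two-scale expansion of a function $\phi$ is
$$T\phi=\phi+\varepsilon\chi^\varepsilon S_\varepsilon(\eta\nabla\phi).$$
Finally, $v_f\in H^1_0(D)$ denotes the solution of $-\operatorname{div}(A^\varepsilon\nabla v_f)=f$ in $D$, extended by zero.

### 1.2. The theorems

**Theorem A.** *Let $f\in L^2(\Omega)$ and $g\in H^1(\partial\Omega)$. Let $u,\widehat u\in H^1(\Omega)$ solve*
$$-\operatorname{div}(a\nabla u)=f=\widehat L\widehat u\ \text{ in }\Omega,\qquad u=\widehat u=g\ \text{ on }\partial\Omega .$$
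*Then*
$$\|u-T\widehat u-\delta^{-1}v_f\|_{H^1(\Omega)}\le C\varepsilon^{1/2}\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^1(\partial\Omega)}\big),$$
*where $C=C(d,m,\mu,\kappa,\omega,\Omega)$. If $\partial\Omega$ is connected, $\|g\|_{H^1(\partial\Omega)}$ may be replaced by $\|\nabla_{\tan}g\|_{L^2(\partial\Omega)}$.*

**Theorem B.** *Assume also that $A\in C^\lambda$ and that $\Omega$ and $\omega$ are $C^{1,\alpha}$, with $\lambda,\alpha\in(0,1)$. Let $f\in L^p(\Omega)$ with $p>d$, and let $g\in C^{1,\alpha}(\partial\Omega)$. Let $u\in H^1(\Omega)$ solve*
$$-\operatorname{div}(a\nabla u)=\min\{\Lambda,1\}f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .$$
*Then*
$$\|\nabla u\|_{L^\infty(\Omega)}\le C\big(\|f\|_{L^p(\Omega)}+\|g\|_{C^{1,\alpha}(\partial\Omega)}\big),$$
*where $C$ depends only on the parameters above and on $p,\alpha,\lambda,\|A\|_{C^\lambda}$.*

These are Theorems 1.1 and 1.2 of Fu and Jing [FJ]. We have made explicit three conditions that their proofs also use. None can be dropped.

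1. **The exponent satisfies $p>d$.** Their statement prints $p\ge d$, but their proof uses $p>d$. For $A=I$ and $\delta=1$, the function $x_1\log\log(1/|x|)$, cut off near $0$, is a counterexample at $p=d$.
2. **The set $Y\setminus\overline\omega$ is connected.** Their extension Lemma 2.1 needs this. If $\omega$ is a spherical shell and $f$ is the indicator of one cavity, then $v_f=0$. For fixed $\varepsilon$ and $\delta\to0$, the flux through the shell forces $\|\nabla u\|_{L^2}\ge c/\delta$, while $\|\nabla T\widehat u\|_{L^2}=O(\delta^{-1/2})$.
3. **The form with $\nabla_{\tan}g$ requires $\partial\Omega$ to be connected.** Their Lemma 2.4 assumes this. Otherwise the right side vanishes for $f=0$ and every locally constant $g$, while the left side in general does not.

### 1.3. Previous work and what is new

For $\delta=1$, the Lipschitz estimate is due to Avellaneda and Lin [AL], who used compactness. Armstrong and Smart [AS] introduced a quantitative Campanato iteration. Shen [S1, S2] developed it at the boundary and proved the $O(\varepsilon^{1/2})$ rate in Lipschitz domains. Russell [R] obtained rates and interior estimates for soft inclusions. Shen [S3] proved interior Lipschitz estimates for all contrasts.

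To my knowledge, the only previous proof of Theorems A and B is that of [FJ]. For Theorem A it uses:

- periodic layer potentials and the spectrum of the Neumann–Poincaré operator;
- the limiting cell problems at $\delta=0$ and $\delta=\infty$;
- a splitting of the error into regular and singular parts;
- nontangential maximal function estimates.

For Theorem B it adds separate Caccioppoli inequalities for small and large $\delta$, approximation on subdomains that cut the inclusions, and a modified Campanato iteration. Recent work on related traction problems [LD, W] also obtains boundary Lipschitz estimates by iteration.

The contribution of this paper is the proofs. They rest on three changes.

1. **The contrast is handled by one local bound.** The gradient *and the flux* in an inclusion are controlled by the gradient just outside it (Lemma 1). Applied to $\ell_\xi$, this gives all the cell estimates. Applied to $u$ minus a corrected affine function, it closes the energy estimate for every $\delta$ at once.
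2. **The boundary layer is estimated by a translation** (Lemma 3). Theorem A then needs only basic Sobolev space theory.
3. **The large-scale Lipschitz bound comes from duality** (Section 6). We compare $u$ with a single global homogenized solution and absorb the error. Interior and boundary points are treated together.

Several ingredients are borrowed. The two test functions in Lemma 1 are those of [S3, Lemmas 2.2 and 3.1], and they also appear in [FJ]. Smoothing and flux correctors are standard [S2]. Lemma 3 adapts Savaré's translation method [Sa]. Section 6 combines Tartar's oscillating test functions with the dyadic duality and absorption used for finite elements by Schatz and Wahlbin [SW]. The last step of Section 7 follows [S3, §5].

All these steps are proved below. Beyond textbook $L^2$ theory, we quote only the Schauder estimates (S1) and (S2), which involve neither homogenization nor high contrast.

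**Notation.** We write $\|\cdot\|_V$ for the $L^2(V)$ norm, taken over $V\cap\Omega$ for functions defined on $\Omega$. Unlabelled norms and integrals are over $\Omega$. Constants never depend on $\varepsilon$ or $\delta$.

## 2. One inclusion, and the cell problem

Fix a smooth connected open set $U$ with $\omega\Subset U\Subset Y$, contained in the $\kappa/2$-neighbourhood of $\omega$. The Lipschitz set $U\setminus\overline\omega$ is connected, since it is the intersection of two connected open sets, $U$ and $Y\setminus\overline\omega$, whose union is simply connected. The sets $U_n=\varepsilon(n+U)$, $n\in\mathcal I$, are disjoint and lie in $\Omega$.

**Lemma 1.** *If $z\in H^1(U_n)$ solves $-\operatorname{div}(a\nabla z)=f\in L^2(U_n)$, then*
$$\|\nabla z-\delta^{-1}\nabla v_f\|_{U_n}+\|a\nabla z\|_{U_n}\le C\big(\|\nabla z\|_{U_n\setminus\omega_n}+\varepsilon\|f\|_{U_n}\big).$$

*Proof.* By scaling, we work on $U$ with coefficient $b$ and $\varepsilon=1$. Put $X=\|\nabla z\|_{U\setminus\omega}$. Only the norms over $\omega$ need to be estimated. Sobolev extension and Poincaré's inequality, on $U\setminus\overline\omega$ and on $\omega$ respectively, give

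- $z_1\in H^1(U)$ with $z_1=z$ on $U\setminus\omega$ and $\|\nabla z_1\|_U\le CX$;
- $z_2\in H^1_0(U)$ with $\nabla z_2=\nabla z$ on $\omega$ and $\|z_2\|_{H^1(U)}\le C\|\nabla z\|_\omega$.

The function $z-\delta^{-1}v_f$ is $A$-harmonic in $\omega$ and has the same trace as $z_1$. Hence $\|\nabla z-\delta^{-1}\nabla v_f\|_\omega\le CX$. Testing the equation with $z_2$ gives
$$\mu\delta\|\nabla z\|_\omega^2\le\int_Uf\cdot z_2-\int_{U\setminus\omega}A\nabla z\cdot\nabla z_2\le C(\|f\|_U+X)\|\nabla z\|_\omega ,$$
which bounds the flux. ∎

Apply the unit-scale estimate to $\ell_\xi$, with $f=0$. With $X=\|\nabla\ell_\xi\|_{Y\setminus\omega}$, it gives
$$\|\nabla\ell_\xi\|_Y+\|b\nabla\ell_\xi\|_Y\le CX .$$
By the cell equation, $\widehat A\xi\cdot\xi'=\int_Yb\nabla\ell_\xi\cdot\nabla\ell_{\xi'}$. Thus $\widehat A$ is symmetric, and
$$\mu X^2\le\widehat A\xi\cdot\xi=\int_Yb\nabla\ell_\xi\cdot\xi\le CX|\xi|,\qquad |\xi|=\Big|\int_Y\nabla\ell_\xi\Big|\le CX .$$
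So $X$ is comparable to $|\xi|$, and
$$C^{-1}|\xi|^2\le\widehat A\xi\cdot\xi\le C|\xi|^2,\qquad \|\chi\|_Y+\|P\|_Y+\|bP\|_Y\le C. \tag{1}$$

Let $q=bP-\widehat A$, and let $q_i\xi$ be the $i$-th column of $q\xi$. Then $q$ has mean zero and $\partial_iq_i=0$, with summation over repeated indices. On the torus, define $\sigma_{ji}=\Delta^{-1}(\partial_jq_i-\partial_iq_j)$. Then
$$\sigma_{ji}=-\sigma_{ij},\qquad\partial_j\sigma_{ji}=q_i,\qquad\|\sigma\|_{H^1(Y)}\le C. \tag{2}$$

## 3. The two-scale expansion

Let $\kappa'=\kappa+4\sqrt d$. For $\phi\in H^1(\Omega)\cap H^2_{\rm loc}(\Omega)$, set
$$e(\phi)=\|\nabla\phi\|_{O_{\kappa'\varepsilon}}+\varepsilon\|\eta\nabla^2\phi\| .$$
We approximate $\nabla T\phi$ by a field that solves the homogeneous equation exactly near each inclusion.

**Lemma 2.** *There are fields $E,J_1,J_2\in L^2(\Omega)$ with the following properties.*

1. *On each $U_n$, the field $E$ is a gradient and $\operatorname{div}(aE)=0$.*
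2. *We have $\nabla T\phi=E+J_1$, and*
$$\int(aE-\widehat A\nabla\phi)\cdot\nabla z=\int J_2\cdot\nabla z\qquad\text{for all }z\in H^1(\Omega).$$
3. *We have $\|J_1\|+\|J_2\|\le Ce(\phi)$ and $\|T\phi-\phi\|\le C\varepsilon\|\nabla\phi\|$.*
4. *$J_1$, $J_2$ and $T\phi$ vanish at distance greater than $2\sqrt d\,\varepsilon$ from $\operatorname{supp}\phi$.*

*Proof.* Let $\Gamma=\eta\nabla\phi$, extended by zero, and let $G=S_\varepsilon\Gamma\in C_c^\infty(\Omega)$. Then
$$\|\Gamma-\nabla\phi\|+\varepsilon\|\nabla\Gamma\|\le Ce(\phi).$$
Put $Y_n=\varepsilon(n+Y)$ and $Y_n^*=\varepsilon(n+2Y)$. Let $\xi_n$ be the mean of $\Gamma$ on $Y_n^*$ if $n\in\mathcal I$, and let $\xi_n=0$ otherwise. For $n\notin\mathcal I$ we have $Y_n^*\cap\Omega\subset O_{\kappa'\varepsilon}$. Using Poincaré's inequality for $n\in\mathcal I$, we get
$$\sum_{n\in\mathbb Z^d}\|\Gamma-\xi_n\|_{Y_n^*}^2\le Ce(\phi)^2 .$$
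By Cauchy–Schwarz, at every point of $Y_n$,
$$|G-\xi_n|+\varepsilon|\nabla G|\le C\varepsilon^{-d/2}\|\Gamma-\xi_n\|_{Y_n^*},\qquad |G|\le C\varepsilon^{-d/2}\|\Gamma\|_{Y_n^*}.$$
Let $\overline G=\sum_n\xi_n\mathbf 1_{Y_n}$. Summing over cells, we find that for every periodic $\theta\in L^2(Y)$,
$$\|\theta^\varepsilon(G-\overline G)\|+\varepsilon\|\theta^\varepsilon\nabla G\|\le C\|\theta\|_Y\,e(\phi),\qquad\|\theta^\varepsilon G\|\le C\|\theta\|_Y\|\nabla\phi\|. \tag{3}$$
Comparing both $G$ and $\Gamma$ with $\overline G$ also gives $\|G-\nabla\phi\|\le Ce(\phi)$.

Define $E=P^\varepsilon\overline G$. On $U_n$ it is the gradient of $\varepsilon\ell_{\xi_n}(x/\varepsilon)$, which proves property 1. Since $a=b^\varepsilon$ wherever $\overline G\ne0$ in $\Omega$,
$$J_1:=\nabla T\phi-E=(\nabla\phi-G)+P^\varepsilon(G-\overline G)+\varepsilon\chi^\varepsilon\nabla G,$$
$$aE-\widehat A\nabla\phi=\widehat A(G-\nabla\phi)+(bP)^\varepsilon(\overline G-G)+q^\varepsilon G. \tag{4}$$
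By (2),
$$q_i^\varepsilon G=\partial_j(\varepsilon\sigma_{ji}^\varepsilon G)-\varepsilon\sigma_{ji}^\varepsilon\partial_jG .$$
The first term on the right is compactly supported in $\Omega$, and it is divergence free by skew-symmetry. It is therefore orthogonal to every $\nabla z$. Let $J_2$ be the right side of (4) with this term removed. Then property 2 holds, and property 3 follows from (1)–(3).

Finally, all these fields vanish on $Y_n$ when $Y_n^*$ misses $\operatorname{supp}\phi$. This proves property 4. ∎

## 4. The boundary layer

Put $R_*=2+2\operatorname{diam}\Omega$.

**Lemma 3.** *Let $\phi\in H^1(\Omega)$ have trace in $H^1(\partial\Omega)$, and suppose $\widehat L\phi\in L^2(\Omega)$. Then, for $\varepsilon\le R\le R_*$,*
$$e(\phi)\le C(\varepsilon/R)^{1/2}\,\Theta,\qquad \Theta=\|\phi\|_{H^1(\Omega)}+R\|\widehat L\phi\|+\|\phi\|_{H^1(\partial\Omega)} .$$

*Proof.* Since $\widehat A$ is constant, $\phi\in H^2_{\rm loc}(\Omega)$. Differentiating the equation in $x_j$ and testing with $\eta^2\partial_j\phi$ gives
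$$\varepsilon\|\eta\nabla^2\phi\|\le C\big(\|\nabla\phi\|_{O_{4\varepsilon}}+\varepsilon\|\widehat L\phi\|\big).$$
It therefore suffices to prove
$$\|\nabla\phi\|_{O_t}^2\le C(t/R)\,\Theta^2\qquad\text{for all }t>0. \tag{5}$$
This is trivial for $t\ge t_0(\Omega)$.

For small $t$, use a partition of unity near $\partial\Omega$. It is enough to estimate $V=\zeta\phi$, where $\zeta$ is a fixed smooth cutoff supported in a boundary chart. After a rotation, $V$ is a function of bounded support on a Lipschitz epigraph $\mathcal G=\{x_d>\gamma(x')\}$. The set $O_t\cap\operatorname{supp}\zeta$ lies in $\Sigma_{Ct}$, where
$$\Sigma_t=\{0<x_d-\gamma(x')<t\}.$$
With $g_0(x')=V(x',\gamma(x'))$, we have
$$\|\nabla V\|_{\mathcal G}+R\|\widehat LV\|_{\mathcal G}+\|\nabla g_0\|_{\mathbb R^{d-1}}\le C\Theta .$$

Extend $V$ below the graph by $g_0(x')$, and set $V_t(x)=V(x',x_d-t)$. Then $V_t-V\in H_0^1(\mathcal G)$. Since $\partial_dV=0$ below the graph,
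$$\|V_t-V\|_{\mathcal G}\le t\|\nabla V\|_{\mathcal G}.$$
Write $\mathcal Q[z]=\int_{\mathcal G}\widehat A\nabla z\cdot\nabla z$. The function $V_t$ equals $g_0(x')$ on $\Sigma_t$ and is a translate of $V|_{\mathcal G}$ above $\Sigma_t$. Hence $\mathcal Q[V_t]-\mathcal Q[V]\le Ct\Theta^2$. By the symmetry of $\widehat A$,
$$\mathcal Q[V_t-V]=\mathcal Q[V_t]-\mathcal Q[V]-2\int_{\mathcal G}\widehat LV\cdot(V_t-V)\le C(t/R)\Theta^2 .$$
Since also $\|\nabla V_t\|_{\Sigma_t}^2\le Ct\Theta^2$, we obtain $\|\nabla V\|_{\Sigma_t}^2\le C(t/R)\Theta^2$. This proves (5). ∎

## 5. Proof of Theorem A

Apply Lemma 2 to $\phi=\widehat u$. Put
$$w=u-T\widehat u-\delta^{-1}v_f\in H_0^1(\Omega),\qquad Z=\nabla u-E,\qquad W=Z-\delta^{-1}\nabla v_f=\nabla w+J_1 .$$
Let $X=\|Z\|_{\Omega\setminus D}$ and $\varrho=e(\widehat u)+\varepsilon\|f\|$.

On each $U_n$, the field $Z$ is a gradient and $-\operatorname{div}(aZ)=f$. Squaring and summing Lemma 1 gives
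$$\|W\|+\|aZ\|\le C(X+\varrho),\qquad\text{and hence}\qquad\|\nabla w\|\le C(X+\varrho). \tag{6}$$
Since $u$ and $\widehat u$ have the same source,
$$\int aZ\cdot\nabla w=\int(\widehat A\nabla\widehat u-aE)\cdot\nabla w=-\int J_2\cdot\nabla w .$$
In $D$ we have $\operatorname{div}(aW)=0$, so $\int aW\cdot\nabla v_f=0$. Using the symmetry of $a$ and then (6),
$$\mu X^2\le\int aW\cdot W=\int aZ\cdot W=\int aZ\cdot J_1-\int J_2\cdot\nabla w\le C\varrho\,(X+\varrho).$$
Thus $X\le C\varrho$. By (6) and Poincaré's inequality, $\|w\|_{H^1(\Omega)}\le C\varrho$.

Lemma 3 with $R=1$, together with the energy estimate for $\widehat u$, gives
$$\varrho\le C\varepsilon^{1/2}\big(\|f\|+\|g\|_{H^1(\partial\Omega)}\big).$$
Finally, subtracting a constant from $g$ does not change $w$. If $\partial\Omega$ is connected, Poincaré's inequality on $\partial\Omega$ therefore gives the form with $\nabla_{\tan}g$. ∎

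## 6. Proof of Theorem B: scales above $\varepsilon$

Put
$$F=\min\{\Lambda,1\}f,\qquad N=\|f\|_{L^p(\Omega)}+\|g\|_{C^{1,\alpha}(\partial\Omega)},\qquad\beta=\tfrac14\min\{\lambda,\alpha,1-d/p\}.$$
Fix a smooth domain $U'$ with $\omega\Subset U'\Subset U$.

We use two classical estimates for $H^1$ solutions of $-\operatorname{div}(\mathsf A\nabla z)=\psi\in L^p$. Their constants depend on the exponents, on the ellipticity and Hölder bounds of $\mathsf A$, and on the geometry.

**(S1) Dirichlet and Neumann Schauder estimates** ([ADN], [M, Chapter 6]). Suppose that $V$ is a $C^{1,\alpha}$ domain, that $\mathsf A\in C^\lambda$, and that the equation holds in $V\cap B_\rho$. Let $\mathcal Bz$ be either the tangential gradient or the conormal derivative of $z$. Then
$$\|\nabla z\|_{C^\beta(V\cap B_{\rho/2})}\le C_\rho\big(\|\nabla z\|_{V\cap B_\rho}+\|\psi\|_{L^p(V\cap B_\rho)}+\|\mathcal Bz\|_{C^\beta(\partial V\cap B_\rho)}\big).$$
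The constant depends on $V$ only through its local $C^{1,\alpha}$ character.

**(S2) Transmission estimate at fixed contrast** ([LN, Theorem 1.1], with $\psi$ written as the divergence of a $C^\beta$ field). Suppose that the equation holds in $U$ and that $\mathsf A$ is $C^\lambda$ on each side of $\partial\omega$. Then
$$\|\nabla z\|_{C^\beta(\omega)}+\|\nabla z\|_{C^\beta(U'\setminus\overline\omega)}\le C\big(\|\nabla z\|_U+\|\psi\|_{L^p(U)}\big).$$

In this section we need only (S1) for the constant matrix $\widehat A$. Let $\widehat u$ solve $\widehat L\widehat u=F$ with boundary value $g$. By (1) and (S1),
$$\|\nabla\widehat u\|_{L^\infty(\Omega)}\le CN. \tag{7}$$
By scaling, if $z\in H_0^1(\Omega)$ and $\widehat Lz=0$ in $\Omega\cap B_R$ with $R\le R_*$, then
$$\|\nabla z\|_{L^\infty(\Omega\cap B_{R/2})}\le CR^{-d/2}\|\nabla z\|. \tag{8}$$

**Proposition 4.** *For every $x\in\Omega$, we have $\|\nabla u\|_{B_{\sqrt d\,\varepsilon}(x)}\le C\varepsilon^{d/2}N$.*

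*Proof.* Since $|F|\le\delta|f|$ in $D$, the energy estimate gives $\delta^{-1}\|\nabla v_F\|_{\omega_n}\le C\varepsilon\|f\|_{\omega_n}$. Lemma 1 becomes
$$\|\nabla u\|_{U_n}+\|a\nabla u\|_{U_n}\le C\big(\|\nabla u\|_{U_n\setminus\omega_n}+\varepsilon\|f\|_{U_n}\big). \tag{9}$$

Let $r=K\varepsilon$, where $K\ge2\sqrt d$ will be fixed in Step 4. Until then, constants do not depend on $K$. Suppose first that $r\le1$, and set
$$M=\sup_{x\in\Omega}\ r^{-d/2}\|\nabla u\|_{B_r(x)\setminus D}<\infty .$$
By (9), a covering by balls of radius $r$, and Hölder's inequality, every ball of radius $R\in[r,3R_*]$ satisfies
$$\|\nabla u\|_{B_R}+\|a\nabla u\|_{B_R}+R\|F\|_{B_R}\le CR^{d/2}(M+N). \tag{10}$$

*Step 1: the dual problem.* Fix $x_0\in\Omega$ and centre all balls there. Let $R_k=2^kr$. Choose cutoffs $\varphi_k\in C_c^\infty(B_{2R_k};[0,1])$ with $\varphi_k=1$ on $B_{R_k}$ and $|\nabla^j\varphi_k|\le CR_k^{-j}$ for $j=1,2$. Put
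$$h=\varphi_0\,a\nabla u,\qquad H=r^{d/2}(M+N).$$
Since $-\operatorname{div}h=\varphi_0F-(a\nabla u)\nabla\varphi_0$ in $\Omega$, estimate (10) gives
$$\|h\|+r\|\operatorname{div}h\|\le CH. \tag{11}$$
Let $\phi\in H_0^1(\Omega)$ solve $\widehat L\phi=-\operatorname{div}h$. Since $u-\widehat u\in H_0^1(\Omega)$,
$$\mu\|\nabla u\|_{B_r\setminus D}^2\le\int h\cdot\nabla u=\int h\cdot\nabla\widehat u+\int\widehat A\nabla\phi\cdot\nabla(u-\widehat u). \tag{12}$$
By (7) and (11), the first term on the right is at most $Cr^d(M+N)N$.

*Step 2: decay of $\phi$.* We claim that for all $R\ge r$,
$$\|\nabla\phi\|_{\Omega\setminus B_R}+R^{-1}\|\phi\|_{B_{4R}\setminus B_R}\le C(r/R)^{d/2}H. \tag{13}$$

For $R\le4r$ the gradient bound is the energy estimate, and for $R>\operatorname{diam}\Omega$ it is trivial. In the remaining range, let $z\in H_0^1(\Omega)$ solve $\widehat Lz=-\operatorname{div}(\mathbf 1_{\Omega\setminus B_R}\nabla\phi)$. Since $h$ is supported in $B_{R/2}$, estimate (8) gives
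$$\|\nabla\phi\|_{\Omega\setminus B_R}^2=\int\widehat A\nabla z\cdot\nabla\phi=\int h\cdot\nabla z\le C(r/R)^{d/2}H\,\|\nabla z\| .$$
As $\|\nabla z\|\le C\|\nabla\phi\|_{\Omega\setminus B_R}$, the gradient bound follows.

Now extend $\phi$ by zero and write $\phi(x_0+y)=-\int_1^\infty\nabla\phi(x_0+sy)\,y\,ds$. Minkowski's inequality gives
$$\|\phi\|_{B_{4R}\setminus B_R}\le4R\int_1^\infty s^{-d/2}\|\nabla\phi\|_{\Omega\setminus B_{sR}}\,ds\le CR\,(r/R)^{d/2}H\int_1^\infty s^{-d}\,ds .$$
Since $d\ge2$, this proves (13).

*Step 3: dyadic pieces.* Put $\phi_1=\varphi_1\phi$, and $\phi_k=(\varphi_k-\varphi_{k-1})\phi$ for $k\ge2$. Then $\phi=\sum_{k\ge1}\phi_k$, and only indices with $R_k\le R_*$ contribute.

The derivatives of the $k$-th cutoff vanish outside $B_{2R_k}\setminus B_{R_k/2}$. For $k\ge2$ so does the cutoff itself, and $\widehat L\phi=0$ on that annulus. Hence (11), (13) and Poincaré's inequality give
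$$\|\phi_k\|_{H^1(\Omega)}+R_k\|\widehat L\phi_k\|\le C2^{-kd/2}H .$$
Apply Lemmas 2 and 3 to $\phi_k\in H_0^1(\Omega)$, with $R=R_k$. Since $\varepsilon/R_k=(2^kK)^{-1}$, the resulting fields satisfy
$$\|J_1\|+\|J_2\|+R_k^{-1}\|T\phi_k-\phi_k\|\le C(2^kK)^{-1/2}\,2^{-kd/2}H. \tag{14}$$

Test the equation for $u$ with $T\phi_k$ and the equation for $\widehat u$ with $\phi_k$. Property 2 of Lemma 2, with $z=u$, then gives
$$\int\widehat A\nabla\phi_k\cdot\nabla(u-\widehat u)=\int F\cdot(T\phi_k-\phi_k)-\int a\nabla u\cdot J_1-\int\nabla u\cdot J_2 .$$
By property 4, the three integrands on the right vanish outside $B_{3R_k}$. So (10) and (14) yield
$$\Big|\int\widehat A\nabla\phi_k\cdot\nabla(u-\widehat u)\Big|\le C(2^kK)^{-1/2}\,r^d(M+N)^2 .$$

*Step 4: absorption.* Sum over $k$, insert the result in (12), and take the supremum over $x_0$:
$$M^2\le C(M+N)N+CK^{-1/2}(M+N)^2 .$$
Fix $K$ so that $CK^{-1/2}\le\frac14$. Then $M\le CN$, and (10) with $R=r$ proves the proposition when $K\varepsilon\le1$.

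If $K\varepsilon>1$, it suffices to show that $\|\nabla u\|\le CN$. Let $X=\|\nabla u\|_{\Omega\setminus D}$. By (9), $\|\nabla u\|+\|a\nabla u\|\le C(X+N)$. Testing the equation with $u-\widehat u$ gives
$$\mu X^2\le\int a\nabla u\cdot\nabla\widehat u+\int F\cdot(u-\widehat u)\le C(X+N)N .$$
Hence $X\le CN$ and $\|\nabla u\|\le CN$. ∎

## 7. Proof of Theorem B: scales below $\varepsilon$

Let $z(y)=\varepsilon^{-1}u(\varepsilon y)$ on $\varepsilon^{-1}\Omega$. The local $C^{1,\alpha}$ character of this domain is bounded uniformly in $\varepsilon$. In each phase,
$$-\operatorname{div}(A\nabla z)=\psi,\qquad\psi(y)=\varepsilon\,(F/\Lambda)(\varepsilon y).$$
Since $|F|/\Lambda\le|f|$, we have $\|\psi\|_{L^p}\le\varepsilon^{1-d/p}N\le N$. On the outer boundary, $\|\nabla_{\tan}z\|_{C^\beta}\le CN$. By Proposition 4, $\|\nabla z\|_{B_{\sqrt d}(y)}\le CN$ for every $y\in\varepsilon^{-1}\Omega$.

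If $y$ lies in none of the sets $n+U'$ with $n\in\mathcal I$, then a ball of fixed radius about $y$ meets no inclusion. In that case (S1) gives $|\nabla z(y)|\le CN$.

It remains to treat one set $n+U'$, which we translate to $U'$. By (S2), the quantities
$$X_-=\|\nabla z\|_{C^\beta(\omega)},\qquad X_+=\|\nabla z\|_{C^\beta(U'\setminus\overline\omega)}$$
are finite. On $\partial\omega$, with unit normal $\nu$, the transmission conditions are
$$\nabla_{\tan}z_+=\nabla_{\tan}z_-,\qquad(A\nabla z_+)\nu=\delta\,(A\nabla z_-)\nu .$$
Apply (S1) on each side, using whichever boundary condition gives the better bound:
$$X_+\le C_0\big(\min\{1,\delta\}X_-+N\big),\qquad X_-\le C_0\big(\min\{1,\delta^{-1}\}X_++N\big).$$

If $C_0^2\min\{\delta,\delta^{-1}\}\le\frac12$, substituting one inequality into the other gives $X_++X_-\le CN$. Otherwise $\delta$ lies in a fixed compact subinterval of $(0,\infty)$, and (S2) gives the same bound directly.

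Since $\nabla z(y)=\nabla u(\varepsilon y)$, this proves Theorem B. ∎
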